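# Circuit inequalities and Cohen–Macaulay divisor classes of toric rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsushita showed that the conic divisor classes of a toric ring are cut out by strict inequalities indexed by matroid circuits. These inequalities imply the Cohen–Macaulay property. We compute the depth of every class in the closed polytope, and we determine when the inequalities classify *all* rank one maximal Cohen–Macaulay modules. The criterion is explicit for unimodular toric rings and for all signed posets, and in both cases we also reduce the system of inequalities. As an application, we give Gorenstein Hibi rings with no toric non-commutative crepant resolution.

## 1. Introduction

### 1.1. Setting and known results

Let $k$ be a field and $M$ a lattice of rank $d$. Let $v_e\in M^*$ ($e\in E$) be the primitive generators of the extremal rays of a strongly convex rational cone $\sigma$. Put $\nu(x)=(v_e(x))_{e\in E}$. For $a\in\mathbb Z^E$, let
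$$T(a)=\operatorname{span}_k\{t^m: m\in M,\ \nu(m)\ge a\},\qquad R=T(0).$$
Then $\operatorname{Cl}(R)=\mathbb Z^E/\nu(M)$. We write $a\sim b$ for equality of classes. Dividing $M$ by $\ker\nu$ only removes Laurent variables, so in homological arguments we assume $\dim\sigma=d$.

Let $\mathrm{Con}$ be the set of *conic* classes, those of the form $\lceil\nu(x)\rceil$ with $x\in M_{\mathbb R}$. Let $\mathrm{CM}$ be the set of classes for which $T(a)$ is maximal Cohen–Macaulay.

A *circuit* is a primitive vector $c\in\mathbb Z^E$ of minimal support with $\sum c_ev_e=0$. Both $c$ and $-c$ count as circuits. Put
$$\delta_c(a)=c\cdot a-\sum_{c_e>0}c_e .$$

**Theorem (Matsushita [M26, Theorem 3.2 and its proof]).** *The class $a$ is conic if and only if $\delta_c(a)<0$ for all circuits $c$. Moreover, $\delta_c(a)\le 0$ for all circuits $c$ if and only if $a-\nu(x)\in[0,1]^E$ for some $x\in M_{\mathbb R}$.*

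Matsushita makes this explicit for signed posets. For Hibi rings it was known earlier, and there the chordless cycles suffice [HN, M22].

Since $\mathrm{Con}\subseteq\mathrm{CM}$ [BG], the circuit inequalities are sufficient for the Cohen–Macaulay property. The following was known about the converse.

* It holds for Segre products of two polynomial rings [BG] and fails for three [Ba, Br].
* Local cohomology gives a test for an individual class [St, V, P05].
* The set $\mathrm{CM}$ is known for class groups of rank one [St, To], for class group $\mathbb Z^2$ [V, N], and for weakly symmetric weights [SV2].
* Perling [P] relates $\mathrm{CM}$ to the arithmetic of circuits, and obtains a characterization in dimension three.

I know of no earlier characterization of the equality $\mathrm{CM}=\mathrm{Con}$ for class groups of arbitrary rank, even for Hibi rings.

### 1.2. Definitions

A *flat* is a set $F=\{e:v_e(x)=0\}$ with $x\in M_{\mathbb R}$. It is a *face* if one can choose $x$ with $\nu(x)\ge0$. A circuit is *closed* if its support is a flat.

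Let $s\in\{\pm\}^F$ be a sign vector on a subset $F\subseteq E$, with negative part $s^-\subseteq F$.

* A circuit $c$ *conforms* to $s$ if $\operatorname{supp}c\subseteq F$ and $s_ec_e\ge 0$ for all $e\in F$.
* $s$ is *realizable* if some $x$ satisfies $s_ev_e(x)>0$ for all $e\in F$. By Gordan's theorem, this holds exactly when no circuit conforms to $s$.
* $s$ is *critical* if some circuit conforms to it, and the support of every conforming circuit spans the same space as $F$.

For an integer vector $b$, let $\operatorname{sg}(b)_e=+$ if $b_e\ge1$, and $\operatorname{sg}(b)_e=-$ if $b_e\le0$. A circuit *detects* $a$ if it conforms to $\operatorname{sg}(b)$ for some $b\sim a$. This is the integral form of the inequality $\delta_c(a)\ge0$; see (1) below. Let $\mathrm{Core}$ be the set of classes detected by no circuit. The name and the idea come from Perling's arithmetic cores [P].

For $I\subseteq E$, let $K(I)$ be the cellular chain complex over $k$ whose basis consists of the faces $G\subseteq I$. The face $G$ is placed in degree $\dim\operatorname{cone}(G)$, and the empty face is included. Thus $H_j(K(I))$ is the reduced homology, in degree $j-1$, of the union of those faces of a cross-section of $\sigma$ whose vertices all lie in $I$.

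A sign vector $s$ on a face is *obstructed* if $H_j(K(s^-))\neq0$ for some $j>0$. This is an affine counterpart of the forbidden sets of [BHu].

### 1.3. Results

The first theorem passes from Matsushita's open polytope to its closure.

**Theorem A.** *Suppose $\delta_c(a)\le0$ for all circuits $c$, and choose $\alpha=a-\nu(x)\in[0,1]^E$. Let $\mathcal F$ be the set of faces $F$ such that $\alpha|_F=b|_F$ for some $b\sim a$. Then*
$$\operatorname{depth}T(a)=d-\max\{j: H_j(K(F\cap\alpha^{-1}(0)))\ne0\text{ for some }F\in\mathcal F\}.$$

The second says exactly when circuits account for all Cohen–Macaulay classes.

**Theorem B.** *For every toric ring, $\mathrm{Con}\subseteq\mathrm{Core}\subseteq\mathrm{CM}$, and the following are equivalent.*

1. $\mathrm{CM}=\mathrm{Core}$.
2. *Every $a\in\{0,1\}^E$ whose class lies in $\mathrm{CM}$ is conic.*
3. *Whenever $s$ is a critical sign vector on a flat $F$, the flat $F$ is a face and $s$ is obstructed.*

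*Hence Matsushita's inequalities cut out $\mathrm{CM}$ if and only if condition 3 holds and $\mathrm{Core}=\mathrm{Con}$.*

The new content here is the equivalence, not the inclusions. Condition 3 is finite and depends only on the oriented matroid and on $k$. The next two theorems make both conditions explicit, and the answers do not depend on $k$.

Call $R$ *unimodular* if every linearly independent set of the $v_e$ extends to a basis of $M^*$. Hibi rings and rings of balanced signed posets are unimodular.

**Theorem C.** *Let $R$ be unimodular.*

1. *The class $a$ is conic if and only if $\delta_c(a)<0$ for all closed circuits $c$. Every subsystem of the circuit inequalities that defines $\mathrm{Con}$ contains all of these.*
2. *$\mathrm{CM}=\mathrm{Con}$ if and only if the support of every closed circuit is a face.*

*In particular, the Hibi ring of a poset $P$ has $\mathrm{CM}=\mathrm{Con}$ if and only if every chordless cycle in the Hasse diagram of $\widehat P=P\cup\{\hat0,\hat1\}$ has an order-convex vertex set.*

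For a signed poset, $M=\mathbb Z^d$, and each edge $v_e$ of the Hasse diagram is a *link* $\pm\varepsilon_i\pm\varepsilon_j$ ($i\ne j$) or a *halfedge* $\pm\varepsilon_i$. Given a sign vector $s$ on $F\subseteq E$, put $w_e=s_ev_e$ for links and $w_e=2s_ev_e$ for halfedges.

The set $F$ is a *positive circle* if, for some $s$ and after a signed permutation of coordinates, the $w_e$ are $\varepsilon_1-\varepsilon_2,\dots,\varepsilon_n-\varepsilon_1$.

The pair $(F,s)$ is a *broom* if, after a signed permutation of coordinates, the $w_e$ are exactly
$$\underbrace{\varepsilon_t-\varepsilon_{t+1}\ (1\le t<n)}_{\text{handle}},\qquad \underbrace{-\varepsilon_1-\varepsilon_i\ (i\in I)}_{\text{left bristles}},\qquad \underbrace{\varepsilon_j+\varepsilon_n\ (j\in J)}_{\text{right bristles}},$$
where $I,J\subseteq[n]$ are nonempty and $\max I\le\min J$. The bristles with $i=1$ or $j=n$ are halfedges.

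A broom is *induced* if it contains every edge supported on its vertex set. It is *link-induced* if it consists of exactly the links supported on its vertex set.

**Theorem D.** *Let $R$ be the toric ring of a signed poset.*

1. *The class $a$ is conic if and only if $\delta_c(a)<0$ for all circuits $c$ that are closed positive circles or that conform to an induced or link-induced broom.*
2. *$\mathrm{CM}=\mathrm{Con}$ if and only if all of the following hold:*
   * *(a) there is no link-induced broom;*
   * *(b) every closed positive circle is a face;*
   * *(c) for every induced broom $(F,s)$, the set $F$ is a face, and $s$ is constant on the left bristles and constant on the right bristles.*

A *toric non-commutative crepant resolution* (toric NCCR) of a Gorenstein toric ring is an algebra $\operatorname{End}_R(\bigoplus_{a\in S}T(a))$, with $S$ finite and nonempty, that is maximal Cohen–Macaulay and has finite global dimension.

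Toric NCCRs exist for Gorenstein Segre products of polynomial rings [HN] and for Gorenstein Hibi rings with class group $\mathbb Z^2$ [N]. NCCRs of some Hibi rings are also constructed in [HaN]. A toric ring without a toric NCCR appears in [SV1], but I am not aware of an earlier Hibi example.

**Theorem E.** *Let $k$ be algebraically closed of characteristic zero, and let $m\ge3$ and $n\ge4$. The following Gorenstein rings have no toric NCCR:*

* *the hypersurface $k[x_1,\dots,x_m,y_1,\dots,y_n]/(x_1\cdots x_m-y_1\cdots y_n)$;*
* *the Hibi ring of the ordinal sum of antichains of sizes $m$ and $n$.*

This does not exclude NCCRs with summands of higher rank.

## 2. Arbitrary toric rings

For a circuit $c$ with support $C$ and $b\in\mathbb R^E$, put $b^c_e=b_e-1$ if $c_e>0$, and $b^c_e=-b_e$ if $c_e<0$. Then
$$\delta_c(b)=\sum_{e\in C}|c_e|\,b^c_e,\tag{1}$$
and $\delta_c$ is invariant under adding elements of $\nu(M_{\mathbb R})$. For integral $b$, the circuit $c$ conforms to $\operatorname{sg}(b)$ exactly when all $b_e^c\ge0$. This has two consequences.

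**(F1)** If $c$ detects $a$, then $\delta_c(a)\ge0$. The converse holds if, for some $f\in C$, the vectors indexed by $C\setminus f$ extend to a basis of $M^*$. Indeed, we can then choose $b\sim a$ with $b^c_e=0$ on $C\setminus f$.

**(F2)** If $\alpha\in[0,1]^E$, then $\delta_c(\alpha)\le0$. Equality holds exactly when $\alpha_e=1$ wherever $c_e>0$ and $\alpha_e=0$ wherever $c_e<0$.

The first lemma is the standard local cohomology computation [St, BH].

**Lemma 1.** *We have*
$$\operatorname{depth}T(a)=d-\max\{j:H_j(K(\operatorname{sg}(b)^-))\ne0\text{ for some }b\sim a\}.$$
*Moreover, if $b\sim a$ and $F$ is a face, then $F\cap\operatorname{sg}(b)^-=\operatorname{sg}(b')^-$ for some $b'\sim a$.*

*Proof.* By [BH, Theorem 6.2.5], local cohomology at the graded maximal ideal is computed by the complex of localizations along the faces of $\sigma^\vee$. The face dual to $G$ sits in cohomological degree $d-\dim G$. The corresponding localization of $T(a)$ contains $t^m$ exactly when $v_e(m)\ge a_e$ for all $e\in G$. Hence
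$$H^{d-j}_{\mathfrak m}(T(a))_m=H_j\big(K(\operatorname{sg}(a-\nu(m))^-)\big).$$
For the last claim, choose $m\in M$ with $\nu(m)$ zero on $F$ and positive elsewhere. Take $b'=b+N\nu(m)$ with $N$ large. ∎

**Lemma 2.** *Let $y\in M_{\mathbb R}$, and suppose*
$$\emptyset\ne\{e:v_e(y)<0\}\subseteq I\subseteq\{e:v_e(y)\le0\}.$$
*Then $K(I)$ is exact. In particular, a realizable sign vector on a face is not obstructed.*

*Proof.* First let $I=\{e:v_e(y)<0\}$. Adding to $y$ a small interior point of $\sigma^\vee$, we may assume that $y$ vanishes at no vertex of a cross-section $Q$ of $\sigma$. The set $Q\cap\{y<0\}$ is nonempty and convex.

Treat the faces $G$ of $Q$ on which $y$ takes both signs in order of decreasing dimension. For each, choose a relative interior point where $y>0$, and project $G\cap\{y<0\}$ radially from it onto $\partial G\cap\{y<0\}$. Since $y$ decreases along these rays, each step is a deformation retraction. What remains is the union of the faces with all vertices in $I$. This union is therefore contractible.

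In general, filter $K(I)$ by the dimension of $G_0=G\cap y^\perp$, which is a face of $G$. The associated graded complex is a direct sum over the faces $G_0\subseteq I\cap y^\perp$. The summand for $G_0$ has as basis the faces $G\supseteq G_0$ with $y<0$ on $G\setminus G_0$.

These correspond to the faces of the quotient cone $\sigma/\operatorname{span}G_0$ on all of whose rays $y$ is negative. As $y$ is negative somewhere on that cone, each summand is exact by the first case.

The last assertion follows by applying the lemma to the cone over the given face. ∎

**Proof of Theorem A.** By Lemma 1, each set $F\cap\alpha^{-1}(0)$ with $F\in\mathcal F$ equals $\operatorname{sg}(b')^-$ for some $b'\sim a$.

Conversely, let $b\sim a$ with $K(\operatorname{sg}(b)^-)$ not exact. Write $b=\alpha+\nu(y)$. If $b_e\ge1$ then $v_e(y)\ge0$, and if $b_e\le0$ then $v_e(y)\le0$. Lemma 2 therefore forces $\nu(y)\ge0$.

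So $F=\{e:v_e(y)=0\}$ is a face. We have $b=\alpha$ on $F$ and $b>0$ off $F$. Thus $F\in\mathcal F$ and $\operatorname{sg}(b)^-=F\cap\alpha^{-1}(0)$. The formula now follows from Lemma 1. ∎

**Lemma 3.** *If $a\notin\mathrm{Core}$, there are $b\sim a$ and a flat $F$ such that $\operatorname{sg}(b)|_F$ is critical.*

*Proof.* Choose $b\sim a$ such that some circuit conforms to $\operatorname{sg}(b)$. Among the conforming circuits take one whose span has least dimension, and let $F$ be the flat it spans. ∎

**Proof of Theorem B.** Matsushita's theorem and (F1) give $\mathrm{Con}\subseteq\mathrm{Core}$. If $a\in\mathrm{Core}$, then every $\operatorname{sg}(b)$ with $b\sim a$ is realizable. So $a\in\mathrm{CM}$ by Lemmas 1 and 2.

*1 ⇒ 2.* If $a\in\{0,1\}^E$ lies in $\mathrm{Core}$, then $\operatorname{sg}(a)$ is realized by some $x$. Thus $a=\lceil\nu(\epsilon x)\rceil$ for small $\epsilon>0$.

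*2 ⇒ 3.* Let $s$ be critical on a flat $F$. Choose $y$ with $F=\{e:v_e(y)=0\}$ and all $|v_e(y)|<1$. Define
$$a_e=\begin{cases}1&\text{if }v_e(y)>0,\text{ or if }e\in F\text{ and }s_e=+,\\0&\text{otherwise.}\end{cases}\tag{2}$$
Then $\alpha=a-\nu(y)$ equals $a$ on $F$ and has entries in $(0,1)$ off $F$. By (F2), $\delta_c(a)\le0$ for every circuit $c$, with equality exactly when $c$ conforms to $s$.

So $a$ is not conic, and by hypothesis $a\notin\mathrm{CM}$. Theorem A gives a face $G\subseteq F$ on which $s$ is obstructed. By Lemma 2, some circuit conforms to $s|_G$. Since $s$ is critical, $G=F$.

*3 ⇒ 1.* If $a\notin\mathrm{Core}$, take $b$ and $F$ from Lemma 3. Then $F$ is a face and $\operatorname{sg}(b)|_F$ is obstructed. Lemma 1 gives $a\notin\mathrm{CM}$. ∎

The next lemma decides obstruction in all the cases we need.

**Lemma 4.** *Let $s$ be a sign vector on a face $F=B\sqcup J$, where $B$ is a basis of $F$ and $J\ne\emptyset$. Suppose that for each $j\in J$ the set $B\cup j$ is the support of a circuit conforming to $s$. Then $s$ is obstructed if and only if it is constant on $J$.*

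*Proof.* Put $J^-=J\cap s^-$ and $X_0=B\cap s^-$. For $X\subseteq B$, let $K_X=K(X\cup J^-)$.

The given circuits form a basis of the linear relations on $F$. A nonzero relation whose signs on $J$ weakly agree with $s$ is a nonnegative combination of them. It therefore strictly agrees with $s$ on all of $B$. Consequently, for $X\neq X_0$, the sign vector on $F$ with negative part $X\cup J^-$ is realizable. By Lemma 2,
$$K_X\text{ is exact unless }X=X_0\text{ or }X\cup J^-=\emptyset.\tag{3}$$

The inclusions among the $K_X$, with Koszul signs, form a double complex. Let $D$ be its total complex. A fixed face $G\subseteq B\cup J^-$ contributes the Koszul complex on the sets $X$ with $G\cap B\subseteq X\subseteq B$. This is exact unless $B\subseteq G$, that is, unless $G=F$. Hence $D$ is exact if $J^-\ne J$, and has Euler characteristic $\pm1$ if $J^-=J$.

* If $\emptyset\ne J^-\ne J$, then (3) and the exactness of $D$ show that $K_{X_0}$ is exact.
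* If $J^-=J$, then (3) gives $\chi(K_{X_0})=\pm1$.
* If $J^-=\emptyset$, then $X_0\neq\emptyset$ because $\sigma$ is strongly convex. Since $\chi(D)=0$ and $\chi(K_\emptyset)=1$, again $\chi(K_{X_0})=\pm1$.

Finally, $K_{X_0}=K(s^-)$ has no homology in degree $0$, because $s^-\ne\emptyset$. ∎

In particular, if the support of a circuit is a face, then its sign vector is obstructed.

## 3. Unimodular rings

**Proof of Theorem C.** By (F1), a circuit detects $a$ exactly when $\delta_c(a)\ge0$. So $\mathrm{Core}=\mathrm{Con}$. Each vector in a circuit is an integer combination of the others, so all nonzero entries of circuits are $\pm1$.

We claim that the critical sign vectors on flats are exactly the sign vectors of closed circuits. The latter are clearly critical.

Conversely, let $s$ be critical on a flat $F$, and put $w_e=s_ev_e$. Let $C$ support a conforming circuit, so that $\sum_{e\in C}w_e=0$. Suppose $f\in F\setminus C$. We can write
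$$-w_f=\sum_{e\in C}\lambda_ew_e\quad\text{with }\min_e\lambda_e=0.$$
The support of $\lambda$ is independent, so this relation is a conforming circuit. Hence $\lambda_e\in\{0,1\}$. That circuit spans $F$, so exactly one $\lambda_e$ vanishes. Then $w_f=w_e$, which is impossible because the $v_e$ are pairwise non-proportional. Thus $F=C$, proving the claim.

By the claim and Lemma 3, every non-conic class violates the inequality of a closed circuit. For a closed circuit $c$, the class (2) violates the inequality of $c$ and no other. This proves part 1. Part 2 follows from the claim, Theorem B and Lemma 4.

Up to a Laurent variable, the Hibi ring is given by the vectors $\varepsilon_q-\varepsilon_p$ for the covers $p\lessdot q$ in $\widehat P$. Circuits are cycles, and closed circuits are chordless cycles.

A chordless cycle with vertex set $U$ is a face exactly when some function is constant on $U$ and strictly increasing along every other cover. Such a function exists exactly when contracting $U$ creates no directed cycle, that is, when $U$ is order-convex. ∎

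## 4. Signed posets

**Lemma 5.** *A sign vector $s$ on a set $F$ of edges is critical if and only if it is the sign vector of a circuit supported on a positive circle, or $(F,s)$ is a broom.*

*Proof.* For $i\le j$ we have the relation
$$(-\varepsilon_1-\varepsilon_i)+(\varepsilon_j+\varepsilon_n)+\sum_{1\le t<n}(\varepsilon_t-\varepsilon_{t+1})+\sum_{i\le t<j}(\varepsilon_t-\varepsilon_{t+1})=0.\tag{4}$$

*Sufficiency.* Circles are clear. A broom has a conforming circuit by (4). Consider any nonzero nonnegative relation among its vectors $w_e$. Summing all coordinates shows that the left and right bristles have the same total coefficient $\omega$. Since the handle is independent, $\omega>0$.

For $t<\min J$, sum the first $t$ coordinates. For $t\ge\max I$, sum the last $n-t$ coordinates. In either case, the coefficient of $\varepsilon_t-\varepsilon_{t+1}$ is at least $\omega$. So the relation involves the whole handle and a bristle, and these span $\mathbb R^n$.

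*Necessity.* Let $s$ be critical. Put $W=\{w_e:e\in F\}$, and let $U$ be the vertex set of $F$. Set $\varepsilon_{-u}=-\varepsilon_u$, and draw an arc $u\to u'$ on $\pm U$ whenever $\varepsilon_u-\varepsilon_{u'}\in W$. Thus $u\to u'$ if and only if $-u'\to-u$.

A conforming circuit spans $W$, so the cone generated by $W$ is a linear space. Hence every node has an incoming and an outgoing arc. By a *path* or *cycle* we mean a directed one whose nodes have distinct absolute values.

Suppose there is a cycle. Normalize a shortest one to $1\to\dots\to n\to1$. It spans $W$, so every element of $W$ has the form $\varepsilon_p-\varepsilon_q$ with $p,q\in[n]$. An element outside the cycle would give a shorter cycle. So $F$ is a positive circle.

Now assume there is no cycle. For a path $u_1\to\dots\to u_n$, call an element $-\varepsilon_{u_1}-\varepsilon_{u_i}$ of $W$ a *left bristle*, and an element $\varepsilon_{u_j}+\varepsilon_{u_n}$ of $W$ a *right bristle*.

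> **(★)** If a path has a left and a right bristle, then $i\le j$, and the path meets every vertex of $U$.

To see this, normalize $u_t=t$. If $i>j$, then $1\to\dots\to j\to-n\to\dots\to-i\to1$ is a cycle. So $i\le j$, and criticality applied to (4) gives the second claim.

Take a maximal path, normalized to $1\to\dots\to n$. By maximality and the absence of cycles, an arc into $1$ is a left bristle and an arc out of $n$ is a right bristle. So $U=[n]$. Fix two such bristles, with indices $i\le j$.

We now use a rotation in the manner of Pósa. For $q<i$, the path
$$P_q:\quad -q\to\dots\to-1\to i\to\dots\to n$$
retains the right bristle. By (★), it can have a left bristle only if $q=i-1$.

Call $w\in W$ *extra* if it is neither an arc nor a bristle of the original path. We claim that every extra element has one of the following types:
$$\begin{aligned}\text{left type:}&\quad \varepsilon_{i-1}+\varepsilon_p\ (p\le i-1),&&\varepsilon_{i-1}-\varepsilon_q\ (i<q\le j);\\ \text{right type:}&\quad -\varepsilon_{j+1}-\varepsilon_q\ (q\ge j+1),&&\varepsilon_p-\varepsilon_{j+1}\ (i\le p<j).\end{aligned}$$
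Passing to the path $-n\to\dots\to-1$ exchanges left and right, so we may argue up to this symmetry.

Let $w=\varepsilon_p+\varepsilon_q$ with $p\le q<n$. If $q\ge i$, the path $1\to\dots\to q$ contradicts (★). If $q<i$, then $w$ is a left bristle of $P_q$, so $q=i-1$. The case $w=-\varepsilon_p-\varepsilon_q$ is symmetric.

Let $w=\varepsilon_p-\varepsilon_q$. Since $w$ is extra and there is no cycle, $q\ge p+2$.

* If neither $i$ nor $j$ lies strictly between $p$ and $q$, then shortening the path along $w$ contradicts (★).
* If both do, then $1\to\dots\to p\to q\to\dots\to n\to-j\to\dots\to-i\to1$ is a cycle.
* If only $i$ does, then $q\le j$ and $w$ is a left bristle of $P_p$, so $p=i-1$. The case of $j$ is symmetric.

This proves the claim.

Suppose an extra element $w$ of left type exists. Then the original path has only one left bristle. Indeed, apply the claim with any left bristle, of index $i'$, and the same right bristle. Since $w$ is supported in $[j]$, it is again of left type. Its last positive coordinate has index both $i-1$ and $i'-1$, so $i'=i$.

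In this situation, replace the path by $P_{i-1}$. The old left bristle becomes an arc of the path. The old arc $\varepsilon_{i-1}-\varepsilon_i$ and all extra elements of left type become left bristles.

If an extra element of right type exists, make the symmetric change at the right end. The two changes affect only the positions below $i$ and above $j$, respectively. All left bristles, old or new, are supported in $[1,j]$, and all right bristles in $[i,n]$. So the two changes do not interfere.

The resulting path has no extra elements. By (★), $(F,s)$ is a broom. ∎

The sign vector of a circuit is critical on its support. So a circuit is a positive circle or a broom with exactly two bristles. Call it a *handcuff* if it is a broom and both bristles are links.

**Lemma 6.** *If $\delta_c(a)\ge0$, then $c$ detects $a$, except possibly when $c$ is a handcuff and $\delta_c(a)=0$.*

*Proof.* A positive circle minus one edge extends to a lattice basis. So does a handle together with a halfedge. In these cases (F1) applies.

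Let $c$ be a handcuff. By (4), both bristles have $|c_e|=1$. Choose $b\sim a$ with $b^c_e=0$ on the handle. In broom coordinates, adding $\nu(t,\dots,t)$ preserves this and changes the two bristle entries of $b^c$ by $-2t$ and $2t$. Make the left entry $0$ or $1$. By (1), the right entry is then $\delta_c(a)$ or $\delta_c(a)-1$. It is nonnegative if $\delta_c(a)\ge1$. ∎

**Lemma 7.** *If $a\in\mathrm{Core}\setminus\mathrm{Con}$, then $\delta_c(a)=0$ for a circuit $c$ conforming to a link-induced broom. Conversely, if a link-induced broom exists, then $\mathrm{Core}\ne\mathrm{Con}$.*

*Proof.* Let $a\in\mathrm{Core}\setminus\mathrm{Con}$. By Lemma 6, every circuit with $\delta_c(a)\ge0$ is a handcuff with $\delta_c(a)=0$. So there is $\alpha=a-\nu(x)\in[0,1]^E$.

Among these handcuffs, choose $c$ with minimal vertex set $U$. By (F2), $v_e(x)\in\mathbb Z$ on its support. Hence the $x_u$ with $u\in U$ are all integers or all in $\frac12+\mathbb Z$. It follows that $\alpha$ is a $0/1$ vector on the set $F$ of links supported on $U$.

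Put $s=\operatorname{sg}(\alpha|_F)$. The circuit $c$ conforms to $s$. Every conforming circuit $c'$ has $\delta_{c'}(a)=0$ by (F2), so it is a handcuff. By minimality its vertex set is $U$, so it spans $\mathbb R^U$. Thus $s$ is critical. By Lemma 5, $(F,s)$ is a broom, and it is link-induced.

Conversely, let $(F,s)$ be a link-induced broom on $U$. Choose $x$ equal to $\frac12$ on $U$ and generic elsewhere. Then $v_e(x)\in\mathbb Z$ exactly for $e\in F$. Choose $a\in\mathbb Z^E$ so that $\alpha=a-\nu(x)$ is $0$ on $s^-$, is $1$ on $F\setminus s^-$, and has entries in $(0,1)$ off $F$.

By (F2), $a$ is not conic, and any circuit $c$ detecting $a$ conforms to $s$ and has $\delta_c(a)=0$. Suppose such a circuit conforms to $\operatorname{sg}(b)$, where $b=a-\nu(m)$ and $m\in M$. Then (1) forces $b=\alpha$ on $\operatorname{supp}c$. This support spans $\mathbb R^U$, so $m=x$ on $U$, a contradiction. Hence $a\in\mathrm{Core}$. ∎

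**Proof of Theorem D.** A broom on $U$ spans $\mathbb R^U$, so it is a flat exactly when it is induced. By Lemma 5, the critical sign vectors on flats are therefore given by the closed positive circles and the induced brooms.

For part 1, let $a$ be non-conic. If $a\notin\mathrm{Core}$, then Lemma 3 and (F1) give a violated inequality from the list. If $a\in\mathrm{Core}$, then Lemma 7 does.

For part 2, Lemma 7 shows that (a) is equivalent to $\mathrm{Core}=\mathrm{Con}$. Assume (a). We must show that condition 3 of Theorem B is equivalent to (b) and (c). For circles it is (b), by Lemma 4.

An induced broom cannot have link bristles at both ends, since deleting its halfedges would leave a link-induced broom. So at one end its only bristle is a halfedge. Let $B$ consist of the handle and this halfedge, and let $J$ be the set of bristles at the other end. By (4), Lemma 4 applies whenever the broom is a face. It turns condition 3 for induced brooms into (c). ∎

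**Example.** Consider the signed poset of [M26, Example 4.6(2)]. The vector $(1,-1,-1,1)$ spans the annihilator of the positive circle
$$\{\varepsilon_1+\varepsilon_2,\ \varepsilon_3-\varepsilon_2,\ \varepsilon_3+\varepsilon_4,\ \varepsilon_1-\varepsilon_4\}.$$
It takes the values $-2$ and $2$ on the two remaining edges $\varepsilon_2+\varepsilon_3$ and $\varepsilon_1+\varepsilon_4$. The circle is thus closed but not a face, so this ring has a non-conic Cohen–Macaulay class.

## 5. Proof of Theorem E

The hypersurface is the toric ring of the poset with covers $p_i\lessdot q_j$ for $i\in[m]$ and $j\in[n]$. Indeed, for this poset $\nu(M)$ consists of the integer matrices of the form $(r_i+r'_j)$. The nonnegative ones are generated by the indicator matrices of the rows and the columns, with one relation. The Hibi ring in the theorem is Gorenstein because its poset is pure.

**Step 0: reduction.** For either ring, a subgraph $K_{3,4}$ between the two antichains is order-convex, hence a face $F$. Let $R'$ be the hypersurface with $(m,n)=(3,4)$.

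Inverting a suitable monomial turns $R$ into a Laurent polynomial ring over $R'$. It turns each $T(a)$ into the corresponding extension of the $R'$-module $T(a|_F)$. Finite global dimension and the Cohen–Macaulay property survive localization and the removal of Laurent variables. So it suffices to treat $R=R'$.

Suppose $\Lambda=\operatorname{End}_R(\bigoplus_{a\in S}T(a))$ is an NCCR. By Morita equivalence, we may assume that the classes in $S$ are distinct.

The chordless cycles of $K_{3,4}$ are its $4$-cycles, and they are all faces. So $\mathrm{CM}=\mathrm{Con}$ by Theorem C. Since $\operatorname{Hom}(T(a),T(b))=T(b-a)$, **every difference of elements of $S$ is conic.**

**Step 1: $|S|\ge10$.** We follow the strategy of [SV2], with Theorem C in place of weak symmetry.

The cone $\sigma$ is the cone over $\Delta_2\times\Delta_3$. Take a regular triangulation using only its vertices. It is unimodular, so it has $\binom52=10$ maximal simplices. It defines a smooth toric variety $Y$, projective and birational over $\operatorname{Spec}R$, with $\omega_Y\cong\mathcal O_Y$.

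Put $L_a=\mathcal O_Y(-\sum a_eD_e)$, so that $H^0(Y,L_a)=T(a)$. If $a$ is conic, write $a=\lceil\nu(x)\rceil$ with $x\in\frac1NM$ for some $N$. Then $L_a$ is the summand, indexed by the coset $-x+M$, of the pushforward of $\mathcal O_Y$ under the $N$-th power map of $Y$ (compare [Th]). That map is finite and $H^{>0}(Y,\mathcal O_Y)=0$. Hence $H^{>0}(Y,L_a)=0$.

It follows that $\mathcal E=\bigoplus_{a\in S}L_a$ satisfies $\operatorname{RHom}(\mathcal E,\mathcal E)=\Lambda$. Since $\Lambda$ has finite global dimension, $\operatorname{RHom}(\mathcal E,L_b)$ is a perfect complex for every $b\in\mathbb Z^E$. We obtain a triangle in $D^b(Y)$,
$$L'\to L_b\to Z\to L'[1],\qquad L'=\operatorname{RHom}(\mathcal E,L_b)\otimes^{\mathbf L}_\Lambda\mathcal E,$$
with $\operatorname{RHom}(\mathcal E,Z)=0$. Grothendieck duality and $\omega_Y\cong\mathcal O_Y$ give
$$\operatorname{RHom}_Y(Z,\mathcal E)\cong\operatorname{RHom}_R(\operatorname{RHom}_Y(\mathcal E,Z),R)=0.$$
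So the triangle splits. The ring $\operatorname{End}(L_b)=R$ has no nontrivial idempotents, and $L'\ne0$ because $\operatorname{Hom}(\mathcal E,L_b)\ne0$. Therefore $L_b\cong L'$.

Give $t^u\in\operatorname{Hom}(L_a,L_{a'})$ the degree $\sum_e(v_e(u)+a_e-a'_e)$. This makes $\Lambda$ nonnegatively graded with $\Lambda_0=k^S$. The same formula grades the modules $\operatorname{Ext}^i(\mathcal E,L_b)$. Their minimal graded projective resolutions are finite, and the terms are sums of the modules $\operatorname{Hom}(\mathcal E,L_a)$ with $a\in S$. Thus every $[L_b]\in K_0(Y)$ lies in the span of the $[L_a]$ with $a\in S$.

The rational Chow ring of a smooth toric variety is the Stanley–Reisner ring of its fan modulo the linear forms $\sum_e v_e(u)D_e$ with $u\in M$ [Bri]. For $Y$, a basis of these forms is a linear system of parameters. So the dimension of the quotient is at least the multiplicity of the Stanley–Reisner ring, which is $10$.

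The Chern characters of the $L_b$ span this Chow ring. Indeed, their span is a subring, and it contains each divisor class $D=\log e^D$. Hence $|S|\ge10$.

**Step 2: $|S|\le9$.** Regard $a$ as a $3\times4$ matrix with rows $a_1,a_2,a_3$. Its class is determined by
$$f(a)=a_1-a_3,\qquad g(a)=a_2-a_3\qquad\text{in }\mathbb Z^4/\mathbb Z\mathbf 1 .$$
If $a$ is conic, the inequalities for the $4$-cycles say that the difference of any two rows is a $0/1$ vector modulo $\mathbf1$. So in each of the sets $f(S)$, $g(S)$ and $(f-g)(S)$, any two elements differ by a $0/1$ vector modulo $\mathbf 1$.

Translate one element of such a set to $0$. The others become indicator vectors of nonempty proper subsets of $[4]$. These subsets are pairwise nested, since otherwise a difference would have entries $1$ and $-1$. So the set lies in an *alcove*, by which we mean a translate of
$$\{0,\ \varepsilon_{\pi(1)},\ \varepsilon_{\pi(1)}+\varepsilon_{\pi(2)},\ \varepsilon_{\pi(1)}+\varepsilon_{\pi(2)}+\varepsilon_{\pi(3)}\}$$
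for a permutation $\pi$ of $[4]$. Up to translation, an alcove depends only on the cyclic order defined by $\pi$.

Choose alcoves $A\supseteq f(S)$ and $B\supseteq g(S)$. Then
$$|S|\le\sum_{w\in(f-g)(S)}|A\cap(B+w)|,$$
and the sum has at most four terms.

Suppose first that $A$ and $B$ have the same cyclic order. Then $B$ is a translate of the affinely independent set $A$. All terms but one are at most $1$, so $|S|\le4+3=7$.

Suppose now that the cyclic orders differ. Up to translation, a three-element subset of an alcove is the same thing as a cyclically ordered partition of $[4]$ into three blocks. This partition arises by merging two neighbours in the cyclic order of the alcove. It has exactly two refinements to a cyclic order, and they differ by swapping those neighbours.

The four swaps of neighbours in $(1234)$ give the four distinct cyclic orders
$$(1342),\quad(1324),\quad(1243),\quad(1423).$$
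So at most one triple in $A$ is a translate of a triple in $B$, and vice versa. At most one term of the sum is therefore $3$, and all the others are at most $2$. Thus $|S|\le9$.

Steps 1 and 2 contradict each other, which proves Theorem E. ∎
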